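# The multifractal spectrum of general jump processes, via a Borel–Cantelli lemma for Hausdorff measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the cumulative multifractal spectrum of every jump diffusion with locally bounded coefficients and a non-degenerate Brownian part. No regularity, scaling or symmetry of the jump kernel is assumed, and the process need not be Markov. The main tool is a necessary and sufficient condition for a random limsup set to have positive Hausdorff measure. In the independent case, it gives the dimension of random covering sets with arbitrary distributions. We also obtain explicit spectra for a large class of Markov processes, including continuous-state branching and positive self-similar processes.

## 1. Introduction

Let $X=(X_t)_{0\le t\le1}$ be a càdlàg process in $\mathbb R^d$. Its Hölder exponent $H(t)$ is the supremum of the $h\ge0$ such that $|X_u-P(u)|=O(|u-t|^h)$ as $u\to t$, for some polynomial $P$. On an open interval $I\subset(0,1)$, the *spectrum* and the *cumulative spectrum* are
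$$d(I,h)=\dim\{t\in I:H(t)=h\},\qquad d^<(I,h)=\dim_+\{t\in I:H(t)<h\}.$$
Here $\dim$ is Hausdorff dimension, $\dim\emptyset=-\infty$, and $\dim_+=\max(\dim,0)$. The Blumenthal–Getoor index of a Lévy measure $F$ is $\inf\{p>0:\int(|x|^p\wedge1)F(dx)<\infty\}$.

### Known results

For a Lévy process of index $\beta>0$, Jaffard [J] proved, under a technical assumption later removed by Balança [Ba], that
$$d(I,h)=\begin{cases}\beta h,&0\le h<1/\beta',\\ 1,&h=1/\beta',\\ -\infty,&h>1/\beta'.\end{cases}\tag{1}$$
Here $\beta'=2$ if there is a Brownian part, and $\beta'=\beta$ otherwise.

Barral, Fournier, Jaffard and Seuret [BFJS] treated an increasing stable-like process. Yang [Y] treated one-dimensional SDEs whose jump coefficient is symmetric, asymptotically stable-like and Lipschitz on a logarithmic scale. Other known cases include Lévy processes in multifractal time [BS], Boltzmann processes [X] and ground-state transforms [LY]. Yang names general Markov processes as the long-range goal, and asks in particular about continuous-state branching processes and positive self-similar Markov processes.

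The singular times of a jump process form a random covering set, whose intensity is in general singular and depends on the past. The dimension of such sets was not known in general even for independent balls.

- Absolutely continuous centres are treated in [FJJS]; see also [EB].
- For i.i.d. centres with an arbitrary law and radii $k^{-\alpha}$, Ekström and Persson [EP] conjectured a formula, which was proved for a range of $\alpha$ in [JJMS].
- Järvenpää, Myllyoja and Seuret [JMS] showed that the conjectured value is in general only a lower bound. Their lower and upper bounds need not agree. They also characterised when the covering set hits a compact set.

### New results

A *gauge* is a continuous increasing function $g$ with $g(0)=0$. Write $\mathcal H^g$ for the Hausdorff measure and $\mathcal H^g_\infty$ for the Hausdorff content. They have the same null sets.

**Definition.** Let $\lambda$ be a measure on a measurably parametrised family of open sets $B\subset\mathbb R^m$. A set $A$ is *$(\lambda,g)$-thin* if it is covered by countably many Borel sets $E_i$ such that
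$$\int\mathcal H^g_\infty(B\cap E_i)\,\lambda(dB)<\infty\quad\text{for every }i.$$
Put $D(\lambda,A)=\inf\{s>0: A\text{ is }(\lambda,r^s)\text{-thin}\}$.

To bound $D$ from above, one exhibits a decomposition. To bound it from below, one uses that a nonzero measure on $A$ must charge some $E_i$. Section 6 illustrates both.

Let $X$ be adapted to a filtration satisfying the usual conditions, and let $\nu(du,dx)$ be the compensator of its jump measure. For $h>0$ put
$$B_h(u,x)=(u-|x|^{1/h},\,u),$$
and let $\nu_h$ be the image of $\nu$ under $B_h$. Let $L_h$ be the set of points lying in $B_h(T,\Delta X_T)$ for infinitely many jump times $T$.

**Theorem A.** *Let $g$ be a gauge.*

*(i) Let $B_1,B_2,\dots$ be independent random open subsets of $\mathbb R^m$. Let $\lambda$ be the sum of their laws, $L=\limsup B_k$, and $A$ a Borel set. If $A$ is $(\lambda,g)$-thin, then $\mathcal H^g(A\cap L)=0$ a.s. Otherwise $\mathcal H^g(A\cap L)>0$ a.s. Hence $\dim_+(A\cap L)=D(\lambda,A)$ a.s.*

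*(ii) Let $X$ be any adapted càdlàg process, $h>0$, and $A\subset(0,1)$ a Borel set. Almost surely, $\mathcal H^g(A\cap L_h)=0$ if and only if $A$ is $(\nu_h,g)$-thin. Hence $\dim_+(A\cap L_h)=D(\nu_h,A)$ a.s.*

Part (i) gives the dimension sought in [EP, JMS], for arbitrary laws, radii and shapes.

Now let $X$ be an Itô semimartingale with characteristics $(b_t\,dt,\ c_t\,dt,\ dt\,F_t(dx))$ for the truncation $x1_{|x|\le1}$; see [JS]. Say that $I$ has *type* $p\in[1,2]$ if
$$|b_t|+|c_t|+\int(|x|^p\wedge1)F_t(dx)$$
is locally essentially bounded on $I$ and, when $p<2$, $c=0$ a.e. on $I$. The interval $(0,1)$ has type 2 for every weak solution of a jump SDE with locally bounded characteristics. The same is true for every conservative Feller process whose generator has $C_c^\infty$ in its domain [BSW].

The Hölder exponent is two-sided, so we also need the backward compensator. Take the jump compensator of $t\mapsto X_{1-}-X_{(1-t)-}$ in any usual filtration to which this process is adapted, and let $\hat\nu$ be its image under $t\mapsto1-t$. For independent increments one can take $\hat\nu=\nu$. Let $\hat\nu_h$ be the image of $\hat\nu$ under $(u,x)\mapsto(u,\,u+|x|^{1/h})$.

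**Theorem B.** *Let $X$ be any Itô semimartingale. Almost surely, for every interval $I$ of type $p$ and every $0<h\le1/p$,*
$$d^<(I,h)=\sup_{0<h'<h}\ \max\{D(\nu_{h'},I),\,D(\hat\nu_{h'},I)\}.\tag{2}$$
*If $I$ has type 2 and $\operatorname{tr}c_t$ is locally bounded away from zero on $I$, then $H\le1/2$ on $I$, with equality a.e. In that case (2) determines the whole cumulative spectrum.*

Section 6 shows that $\hat\nu$ cannot be omitted, and that the spectrum of a Markov process need not have Jaffard's form.

The next results give individual level sets explicitly. Define the jump exponent
$$J(t)=\sup\{h>0:\ |\Delta X_u|\le|u-t|^h\text{ for all }u\text{ near }t\},$$
with $J(t)=0$ if there is no such $h$. Let $\beta_t$ be the index of $F_t$, and put
$$\beta_I=\operatorname*{ess\,sup}_{t\in I}\beta_t,\qquad \bar\beta_I=\inf\Big\{p>0:\int(|x|^p\wedge1)F_t(dx)\text{ is locally ess. bounded on }I\Big\}.$$

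**Theorem C.** *Let $X$ be any Itô semimartingale. Almost surely, for every $I$ with $\beta_I>0$ and every $0<h<1/\bar\beta_I$,*
$$h\beta_I\le\dim\{t\in I:J(t)=h\}\le h\bar\beta_I.$$
*If $I$ has type $p$ and $h<1/p$, the middle term equals $d(I,h)$.*

For example, $\beta_I=\bar\beta_I$ for stable-like processes whose index is merely measurable, with values in a compact subset of $(0,2)$.

Suppose finally that $(b_t,c_t,F_t)=(b,c,F)(X_{t-})$ for Borel coefficients. Uniqueness in law is not assumed. Consider the following condition on an open set $O\subset\mathbb R^d$.

**(R)** The function $|b|+|c|+\int(|y|^2\wedge1)F(\cdot,dy)$ is locally bounded on $O$. Moreover, there is $\beta:O\to(0,2]$ such that, whenever $0<q<\beta(x)<p$, the point $x$ has a neighbourhood $O'$ with
$$\sup_{z\in O'}\int(|y|^p\wedge1)F(z,dy)<\infty,\qquad \limsup_{\varepsilon\to0}\ \varepsilon^q\inf_{z\in O'}F(z,\{|y|>\varepsilon\})>0.$$

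Under (R), $\beta(x)$ is the index of $F(x,\cdot)$, and $\beta$ is continuous. The kernel itself may be discontinuous, singular, lacunary and asymmetric.

**Corollary D.** *Assume (R). Almost surely, the following holds for every $I$ such that $X_t,X_{t-}\in O$ for all $t\in I$.*

*(a) Suppose $\operatorname{tr}c$ is locally bounded away from zero on $O$. Then $d(I,h)$ equals $h\sup_{t\in I}\beta(X_t)$ for $h<1/2$, equals $1$ for $h=1/2$, and equals $-\infty$ for $h>1/2$.*

*(b) Suppose $c=0$ on $O$. Suppose also that, near each $x$ with $\beta(x)<1$, the drift $b_0=b-\int_{|y|\le1}yF(\cdot,dy)$ is $C^k$ for an integer $k\ge1/\beta(x)-1$. Then $H(t)\le1/\beta(X_t)$ on $I$, with equality a.e., and*
$$d(I,h)=\sup\{h\beta(X_t):t\in I,\ h\beta(X_t)<1\}\qquad(\sup\emptyset=-\infty),\tag{3}$$
*except possibly when $1/h$ is one of the countably many local minimum values of $t\mapsto\beta(X_t)$.*

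*If $\beta$ is constant, then in both cases the spectrum is (1) for all $h$.*

Only the characteristics on $I$ are used, so finite lifetimes are handled by stopping. Corollary D gives the spectrum (1) in the following cases, provided the index is positive.

- **Continuous-state branching processes**, with arbitrary branching and immigration mechanisms, on $O=(0,\infty)$. Here $F(x,\cdot)=x\,m_1+m_0$, $c=\sigma^2x$, and the drift is affine.
- **Positive self-similar Markov processes**, on $O=(0,\infty)$. By Lamperti's representation, $F(x,\cdot)$ is $x^{-\alpha}$ times the image of a Lévy measure under $u\mapsto x(e^u-1)$. Also $c=\sigma^2x^{2-\alpha}$, and $b_0$ is a multiple of $x^{1-\alpha}$ when $\beta<1$.
- **Equations $dX=a(X)dt+\sigma(X_-)dZ$** with smooth coefficients and an arbitrary Lévy process $Z$, in any dimension, on the set where $\sigma$ is injective.

The first two answer Yang's question up to absorption. His own equations satisfy (R) when the lower limit in his hypothesis (H4) is a limit, as in all his examples.

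**Scope.** Theorem B concerns sublevel sets, and without a non-degenerate Brownian part it covers only $h\le1/p$. Corollary D says nothing about times spent outside $O$, such as the zeros of a branching process with immigration.

## 2. Two deterministic lemmas

Fix a gauge $g$. The letters $Q,R$ denote half-open dyadic subcubes of $Q_0=[0,1)^m$, and $g(Q)$ is $g$ of the side length. The letter $V$ denotes a finite union of such cubes, and $|E|$ is Lebesgue measure. For $E\subset Q_0$ let
$$\mathcal M(E)=\inf\Big\{\sum g(Q_j):E\subset\bigcup Q_j\Big\}.$$
This is comparable to $\mathcal H^g_\infty(E)$, with constants depending only on $m$.

Frostman's lemma on the dyadic tree states that, for Borel $E$,
$$\mathcal M(E)=\sup\{\mu(E):\ \mu\text{ a measure with }\mu(Q)\le g(Q)\text{ for all }Q\}$$
(see [C, §II] and [BP, Ch. 3 and App. B]). We use two consequences.

- **(F1)** $\mathcal M$ is continuous along increasing sequences of Borel sets.
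- **(F2)** If a random set $K$ is $\mathcal G\otimes\mathrm{Borel}$-measurable, then $\mathcal M(K)$ is measurable for every completion of $\mathcal G$. This follows by measurable projection.

Define
$$E^*=\Big\{y\in Q_0:\ \limsup_{Q\downarrow y}\frac{\mathcal M(E\cap Q)}{g(Q)}=1\Big\}.$$
This is a Borel set that increases with $E$. Its complement is the union, over cubes $Q$ and rational $\theta\in(0,1)$, of the sets
$$Y(E,Q,\theta)=\{y\in Q:\ \mathcal M(E\cap R)\le\theta g(R)\text{ whenever }y\in R\subset Q\}.$$

**Lemma 1.**

*(a) $\mathcal M(E^*)\le\mathcal M(E)$.*

*(b) Let $Y=Y(E,Q,\theta)$. For every $E'\subset E$ and every set $B$,*
$$\mathcal M((E'\cup B)\cap Q)-\mathcal M(E'\cap Q)\ \ge\ (1-\theta)\,\mathcal M(B\cap Y).$$

*(c) For Lebesgue-a.e. $y\in Q_0\setminus E^*$, we have $\sup_{R\ni y}\mathcal M(E\cap R)/|R|<\infty$.*

*Proof.* (a) Fix $\theta\in(0,1)$ and a dyadic cover $\mathcal C$ of $E$. The maximal cubes $R$ with $\mathcal M(E\cap R)>\theta g(R)$ are disjoint and cover $E^*$. Each such $R$ either lies in a member of $\mathcal C$, or satisfies
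$$g(R)\le\theta^{-1}\sum_{Q\in\mathcal C,\ Q\subsetneq R}g(Q).$$
Cover the cubes of the first kind by the members of $\mathcal C$ containing them, and those of the second kind by themselves. No member of $\mathcal C$ is counted twice, so $\mathcal M(E^*)\le\theta^{-1}\sum_{\mathcal C}g(Q)$. Take the infimum over $\mathcal C$ and let $\theta\to1$.

(b) Let $\mathcal C$ cover $(E'\cup B)\cap Q$ by subcubes of $Q$, and let $\mathcal C'$ consist of its members that meet $Y$. These cover $B\cap Y$ and satisfy $\mathcal M(E'\cap R)\le\theta g(R)$. Therefore
$$\mathcal M(E'\cap Q)\le\sum_{\mathcal C}g(R)-(1-\theta)\sum_{\mathcal C'}g(R)\le\sum_{\mathcal C}g(R)-(1-\theta)\mathcal M(B\cap Y).$$
Take the infimum over $\mathcal C$.

(c) Fix $Y=Y(E,Q,\theta)$. If $R\subset Q$ meets $Y$, then $\mathcal M(E\cap R)<g(R)$. Nearly optimal covers of $E\cap R$ therefore use only proper subcubes of $R$, so $\mathcal M(E\cap R)$ is the sum of $\mathcal M(E\cap R')$ over the children $R'$ of $R$. By induction, $\sum_j\mathcal M(E\cap R_j)\le g(Q)$ for disjoint cubes $R_j\subset Q$ meeting $Y$. So the subcubes of $Q$ that meet $Y$ and satisfy $\mathcal M(E\cap R)>\ell|R|$ have a union of volume at most $g(Q)/\ell$. Let $\ell\to\infty$. ∎

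The next lemma combines Falconer's large-intersection argument [F1] with the proof of Choquet's capacitability theorem.

**Lemma 2.** *For each Borel set $A\subset Q_0$ there is a countable family $\mathcal S$ of Borel subsets of $A$ with the following property. Suppose that $K\subset A$ is Borel, $\mathcal M(K)>0$, the sets $U_n\subset\mathbb R^m$ are open, and*
$$\mathcal M(K\cap S\cap U_n)=\mathcal M(K\cap S)\qquad(S\in\mathcal S,\ n\ge1).\tag{4}$$
*Then $\mathcal M(A\cap\bigcap_nU_n)>0$. If $A$ is compact, $\mathcal S$ can be taken to consist of the sets $A\cap V$.*

*Proof.* We need Borel sets $A_\sigma$, indexed by finite sequences of positive integers, such that:

- $A_\emptyset=A$, and $A_{\sigma k}\uparrow A_\sigma$ as $k\to\infty$;
- $\bigcap_n\overline{A_{\alpha_1\dots\alpha_n}}\subset A$ for every infinite sequence $\alpha$.

For compact $A$ take $A_\sigma=A$. In general, write $A=\pi(Z)$ with $Z\subset\mathbb N^{\mathbb N}$ closed and $\pi$ continuous and injective. Put $A_\sigma=\pi\{z\in Z:z_i\le\sigma_i\text{ for }i\le|\sigma|\}$. These sets are Borel by the Lusin–Souslin theorem, and the second property follows by a diagonal subsequence argument. Let $\mathcal S$ consist of all sets $A_\sigma\cap V$.

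Fix $0<a<\mathcal M(K)$. Starting from $S_0=A$ and $V_0=Q_0$, we choose decreasing sets $S_n=A_{\alpha_1\dots\alpha_n}\cap V_n$ with $\overline{V_n}\subset U_n$ and $\mathcal M(K\cap S_n)>a$. Given $S_{n-1}$, (4) yields $\mathcal M(K\cap S_{n-1}\cap U_n)>a$. The set $V_{n-1}\cap U_n$ is an increasing union of sets $V$ with $\overline V\subset U_n$, so (F1) provides $V_n$ and $\alpha_n$.

The compact set $\bigcap_n\overline{S_n}$ lies in $A\cap\bigcap_nU_n$. Every open cover of it covers some $S_n$, so its Hausdorff content is at least a constant times $a$. ∎

## 3. Proof of Theorem A

Thin sets form a σ-ideal that contains the $\mathcal H^g$-null sets. We may therefore assume $A\subset Q_0$ and use $\mathcal M$ in place of $\mathcal H^g_\infty$.

The idea is to remove thin sets from $A$ until no further removal lowers the content. This extremal choice plays the role of the transfinite derivative used for hitting probabilities in [JMS].

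**Lemma 3.** *Suppose we are given:*

- *a σ-field of jointly measurable random subsets of $Q_0$, called admissible, containing the deterministic Borel sets;*
- *a σ-ideal of random sets, called negligible;*
- *finitely many decreasing sequences $(U^i_n)_n$ of random open sets.*

*Assume that, for every admissible $K$ and every $i$,*
$$K'=\bigcap_n(K\cap U_n^i)^*\ \text{ is admissible, and }K\setminus K'\text{ is negligible.}\tag{5}$$
*Then there is an admissible $K\subset A$ such that $A\setminus K$ is negligible and, a.s. on $\{\mathcal M(K)>0\}$, we have $\mathcal M(A\cap\bigcap_nU_n^i)>0$ for every $i$.*

*Proof.* The admissible sets $K\subset A$ with $A\setminus K$ negligible are closed under countable intersections. So one of them minimises $\mathbb E\,\mathcal M(K\cap S)$ simultaneously for all $S\in\mathcal S$.

Fix $S$ and $i$, and apply (5) to $K\cap S$. By minimality, removing $(K\cap S)\setminus(K\cap S)'$ from $K$ a.s. does not change $\mathcal M(K\cap S)$. By Lemma 1(a), almost surely
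$$\mathcal M(K\cap S)\le\mathcal M\big((K\cap S\cap U^i_n)^*\big)\le\mathcal M(K\cap S\cap U_n^i).$$
Thus (4) holds a.s., and Lemma 2 applies. ∎

### Part (i)

Suppose $A$ is thin. Then $\sum_k\mathcal H^g_\infty(B_k\cap E_i)<\infty$ a.s. for each set $E_i$ of the decomposition, so $A\cap L$ is null. We call this the first-moment argument.

For the converse, let $\mathcal T_n$ be the completed σ-field generated by $(B_k)_{k\ge n}$, and let $U_n=\bigcup_{k\ge n}B_k$. Call a random set admissible if it is $\mathcal T_n\otimes\mathrm{Borel}$-measurable for every $n$, and negligible if it is a.s. thin.

We verify (5). The sets $(K\cap U_n)^*$ decrease in $n$ and are $\mathcal T_n\otimes\mathrm{Borel}$-measurable by (F2). So $K'$ is admissible.

Fix $Q$ and put
$$\Phi_k(B)=\mathcal M\big(K\cap Q\cap(U_{k+1}\cup B)\big)-\mathcal M(K\cap Q\cap U_{k+1})\ \ge0.$$
The sum $\sum_k\Phi_k(B_k)$ telescopes, and is at most $g(Q)$. Since $B_k$ is independent of $\mathcal T_{k+1}$, writing $P_k$ for its law we get
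$$\mathbb E\sum_k\int\Phi_k(B)\,P_k(dB)\le g(Q).$$

Let $Y=Y(K\cap U_n,Q,\theta)$. For $k\ge n$, Lemma 1(b) gives $\Phi_k(B)\ge(1-\theta)\mathcal M(B\cap K\cap Y)$. Hence $\int\mathcal M(B\cap K\cap Y)\,\lambda(dB)<\infty$ a.s. The countably many sets $K\cap Y$ cover $K\setminus K'$, which proves (5).

Take $K$ from Lemma 3. If $A$ is not thin, then $\mathcal M(K)>0$ a.s., because $A\setminus K$ and all null sets are thin. Therefore $\mathcal M(A\cap L)>0$ a.s.

### Part (ii)

Here the decomposition witnessing thinness may depend on the whole future, so the first-moment argument does not apply directly. We use a decoupled tangent copy, a classical device (see [K, Ch. 9]).

**The tangent copy.** Let $(\mathcal F_t)$ be the original filtration and $N^1$ the jump measure of $X$. Choose $\nu$ with $\nu(\{t\}\times\mathbb R^d)\le1$ for all $t$ [JS, II.1.17]. For each $\varepsilon>0$, the mass that $\nu$ gives to $\{|x|>\varepsilon\}$ is a.s. finite.

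Conditionally on the original outcome $\omega$, construct a point process $N^2$ with independent increments and mean measure $\nu(\omega)$, as follows. Use a Poisson process for the part of $\nu$ that charges no single time. At each time charged by $\nu$, independently place at most one point, with the corresponding sub-probability law.

Let $(\mathcal G_t)$ be the usual augmentation of $\mathcal F_t\vee\sigma(N^2|_{[0,t]})$. By conditional independence of increments, $N^2$ has $\mathcal G$-compensator $\nu$. The conditional law of $N^2|_{[0,t]}$ given $\omega$ is $\mathcal F_t$-measurable, so $\mathcal F$-martingales remain $\mathcal G$-martingales. Hence $N^1$ also has $\mathcal G$-compensator $\nu$.

For $i=1,2$, let $U^i_n$ be the union of the intervals $B_h(u,x)$ over the atoms $(u,x)$ of $N^i$ with $|x|\le1/n$. Put $L^i=\bigcap_nU_n^i$, so that $L^1=L_h$.

Call $K$ admissible if $K\cap[0,t)$ is $\mathcal G_t\otimes\mathrm{Borel}$-measurable for every $t$. Call a random set negligible if, almost surely, it is $(\nu_h,g)$-thin and meets $L^1\cup L^2$ in a null set.

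**Admissibility in (5).** By (F2), the set $(K\cap U^i_n)^*\cap[0,t')$ is $\mathcal G_t\otimes\mathrm{Borel}$-measurable as soon as $t'+n^{-1/h}\le t$. Let $n\to\infty$ and then $t'\uparrow t$. This shows that $K'$ is admissible.

**Negligibility in (5).** Fix $i$, $n$ and $Q$. Let $U_{u-}$ be the union of those intervals of $U_n^i$ that come from atoms at times before $u$. Put
$$\Phi(u,x)=1_{|x|\le1/n}\Big[\mathcal M\big(K\cap Q\cap(U_{u-}\cup B_h(u,x))\big)-\mathcal M(K\cap Q\cap U_{u-})\Big].$$

This function is predictable. Indeed, both terms have the form $\mathcal M(K\cap Q\cap G)$ with $G\subset(-\infty,u)$ open. By (F1), this is the supremum of $\mathcal M(K\cap Q\cap V)$ over those $V$ with $\overline V\subset G$. Each of these variables is $\mathcal G_{\sup V}$-measurable, and $\sup V<u$. The condition $\overline V\subset G$ is predictable, since by compactness it is witnessed by finitely many earlier atoms.

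As $N^i$ has at most one atom at each time, $\int\Phi\,dN^i$ is at most the total increase of the monotone function $u\mapsto\mathcal M(K\cap Q\cap U_{u-})$. So for $j=1,2$ the compensation formula gives
$$\mathbb E\int\Phi\,dN^j=\mathbb E\int\Phi\,d\nu=\mathbb E\int\Phi\,dN^i\le g(Q).$$

Let $Y=Y(K\cap U_n^i,Q,\theta)$. By Lemma 1(b), for $|x|\le1/n$,
$$\Phi(u,x)\ge(1-\theta)\,\mathcal M(B_h(u,x)\cap K\cap Y).$$
This inequality holds pathwise, so $Y$ need not be adapted. It follows that $\mathcal M(B_h\cap K\cap Y)$ is a.s. integrable against $\nu$, $N^1$ and $N^2$. Thus $K\cap Y$ is negligible, and (5) holds.

**Conclusion.** Take $K$ from Lemma 3. Almost surely, one of the following occurs:

- $\mathcal M(K)=0$. Then $A$ is thin, and both $A\cap L^1$ and $A\cap L^2$ are null.
- $\mathcal M(K)>0$. Then neither $A\cap L^1$ nor $A\cap L^2$ is null.

So if $A\cap L^1$ is null, then $A$ is thin. Conversely, at every $\omega$ for which $A$ is thin, the first-moment argument shows that $A\cap L^2$ is null with conditional probability one. By the dichotomy, $A\cap L^1$ is null for almost every such $\omega$.

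In both parts, the dimension formula follows by taking $g(r)=r^s$ with $s$ rational. ∎

## 4. Hölder exponents and the proof of Theorem B

We use two standard inequalities. For a real local martingale $M$ with $M_0=0$ and $|\Delta M|\le a$, Freedman's inequality [vdG, Lemma 2.1] reads
$$\mathbb P\big(\sup|M|\ge x,\ \langle M\rangle_1\le v\big)\le2e^{-x^2/(2(v+ax))}.\tag{6}$$
For a counting process $N$ with continuous compensator $\tilde N$,
$$\mathbb P(N_1=0,\ \tilde N_1\ge x)\le e^{-x},\tag{7}$$
because $e^{\tilde N}1_{N=0}$ is a nonnegative local martingale.

A stochastic integral is a.s. constant on every interval on which its bracket is constant. The same holds for a counting process and its compensator. So a bound on the characteristics that holds a.e. on a random interval may be used there, by inserting the indicator of the predictable set on which it holds.

Parts (a)–(c) of the next lemma follow the truncation method of [J, Ba, Y].

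**Lemma 4.** *Almost surely, for every $t\in(0,1)$ we have $H(t)\le J(t)$, and the following hold.*

*(a) If $t$ lies in an interval of type $p$, then $H(t)\ge J(t)\wedge1/p$.*

*(b) Suppose $p<1$ and $\int(|x|^p\wedge1)F_u(dx)$ is essentially bounded near $t$. Then $\sum_{|u-t|\le r}|\Delta X_u|=O(r^h)$ for all $h<J(t)\wedge1/p$.*

*(c) If $\limsup_{\varepsilon\to0}\varepsilon^q\operatorname{ess\,inf}_{u\in I'}F_u(|x|>\varepsilon)>0$ for some $q>0$ and some neighbourhood $I'$ of $t$, then $J(t)\le1/q$.*

*(d) If $t$ lies in an interval of type 2 on which $\operatorname{tr}c\ge\delta>0$, then $H(t)\le1/2$.*

*Proof.* If $|X_u-P(u)|\le C|u-t|^h$ near $t$, then $|\Delta X_u|\le2C|u-t|^h$. Hence $H\le J$.

Fix a rational $h>0$, and put $r=2^{-n}$ and $\varepsilon=r^h$. Write
$$X_v=X_0+M^\varepsilon_v+\Gamma^\varepsilon_v+\sum_{u\le v}\Delta X_u1_{|\Delta X_u|>\varepsilon},\qquad \frac{d\Gamma^\varepsilon_u}{du}=b_u-\int_{\varepsilon<|x|\le1}xF_u(dx),$$
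where $M^\varepsilon$ is a local martingale with jumps at most $\varepsilon$.

We apply (6) and (7) on each of the at most $2^n$ intervals $[kr,(k+3)r]$. Each exceptional event below has probability $O(e^{-n^2/4})$. By Borel–Cantelli, almost surely none of them occurs for large $n$. Given $t$, let $\Lambda$ be one of these intervals containing $[t-r,t+r]$ in its interior. Constants may depend on $\omega$ and $t$, and $n$ is large.

(a) Let $h<J(t)\wedge1/p$. Then $\Lambda$ contains no jump larger than $\varepsilon$. On $\Lambda$, each coordinate of $M^\varepsilon$ has bracket at most $Cr\varepsilon^{2-p}\le\varepsilon^2$, so by (6) it moves by at most $n^2\varepsilon$. The variation of $\Gamma^\varepsilon$ is at most $Cr\varepsilon^{1-p}\le\varepsilon$. Thus $X$ oscillates by $O(n^2r^h)$ on $\Lambda$, and $H(t)\ge h$.

(b) Apply the same argument to the sum of $|\Delta X_u|1_{|\Delta X_u|\le\varepsilon}$. On $\Lambda$, its compensator is at most $Cr\varepsilon^{1-p}\le\varepsilon$, and its martingale part has bracket at most $\varepsilon^2$.

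(c) Let $h>1/q$. For infinitely many $n$, we have $\nu(\Lambda\times\{|x|>\varepsilon\})\ge C^{-1}r^{1-qh}\ge n^2$. By (7), $\Lambda$ then contains a jump larger than $r^h$. Hence $J(t)\le h$.

(d) Suppose $1/2<h<H(t)\wedge1$. Then $X$ oscillates by at most $\varepsilon$ on $\Lambda=[u,u+3r]$, and so has no larger jump there. By (7), $\nu(\Lambda\times\{|x|>\varepsilon\})\le n^2$. By Cauchy–Schwarz, $\Gamma^\varepsilon$ therefore has variation at most $Cn\sqrt r$ on $\Lambda$.

Put $\xi_v=(X_{v-}-X_u)1_{|X_{v-}-X_u|\le\varepsilon}$ for $v>u$. On $\Lambda$, the martingale $\int\xi\cdot dM^\varepsilon$ has jumps at most $\varepsilon^2$ and bracket at most $n\varepsilon^2r$. By (6), it is bounded by $n^2\varepsilon\sqrt r$. Itô's formula now gives
$$3\delta r\le\int_\Lambda\operatorname{tr}c_v\,dv\le|X_{u+3r}-X_u|^2-2\int_\Lambda\xi\cdot d(M^\varepsilon+\Gamma^\varepsilon)\le Cn^2r^{h+1/2}.$$
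This is impossible for large $n$. ∎

We also record the usual covering bound. If $p>\bar\beta_I$, then $\sum|\Delta X_T|^p$ is locally finite on $I$. For $h'>h$, a continuity time with $J(t)\le h$ lies within $|\Delta X_T|^{1/h'}$ of $T$ for infinitely many $T$. Hence, almost surely, whenever $\bar\beta_I<\infty$,
$$\dim\{t\in I:J(t)\le h\}\le h\bar\beta_I\qquad(h\ge0).\tag{8}$$

**Proof of Theorem B.** By Lemma 4(a), $\{H<h\}=\{J<h\}$ on $I$. Up to the countable set of jump times, this is the union of $L_{h'}\cup\hat L_{h'}$ over rational $h'<h$. Here $\hat L_{h'}$ is the limsup of the intervals $(T,\,T+|\Delta X_T|^{1/h'})$.

Apply Theorem A(ii) to $X$ and to its time reversal, for all rational $h'$ and all intervals with rational endpoints. Both $\dim_+$ and $D$ are stable under countable unions, and $D(\nu_{h'},I)$ and $D(\hat\nu_{h'},I)$ are nondecreasing in $h'$. This gives (2) for all $I$ and $h$ simultaneously. The last assertion follows from Lemma 4(a),(d) and (8). ∎

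## 5. Level sets

### Proof of Theorem C

The upper bound is (8), and the last assertion is Lemma 4(a). For the lower bound, we find jumps near almost every time and show that the other jumps do not spoil their neighbourhoods.

**Step 1: good intervals.** Fix rationals $0<q<p$ and $\gamma\in(0,1)$, and an integer $C_0$. Define the predictable sets
$$P=\Big\{t\in(0,1):\int(|x|^p\wedge1)F_t(dx)\le C_0\Big\},\qquad\Sigma=\{t\in P:\beta_t>q\}.$$
In this proof, $T$ and $T'$ range over the jump times in $P$, and $a_T=|\Delta X_T|\wedge1$. Then $\mathbb E\sum a_T^p\le C_0$. Put
$$\Psi^-(t)=\sum_{T<t}\frac{a_T^p}{(t-T)^\gamma},\qquad\Psi^+(t)=\sum_{T>t}\frac{a_T^p}{(T-t)^\gamma},\qquad\Psi=\Psi^-+\Psi^+.$$
Almost surely $\Psi$ is integrable on $[0,1]$. The process $\Psi^-$ is predictable. By compensation, $\mathbb E\,\Psi^+(\tau)\le C_0/(1-\gamma)$ for every stopping time $\tau$.

Let $G_n$ be the predictable set of those $t\in\Sigma$ that satisfy:

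1. $F_t(|x|>2^{-n/q})\ge n^42^n$;
2. $\Psi^-(t)\le n^2$;
3. $|\Sigma\cap(t-\rho,t)|\ge\rho/n^2$ for all $0<\rho\le1$;
4. the fractional part of $2^nt$ is at least $n^{-2}$.

For $t\in\Sigma$, condition 1 holds for infinitely many $n$, since otherwise $\beta_t\le q$. For a.e. $t\in\Sigma$, conditions 2–4 hold for all large $n$; for condition 3 this is the Lebesgue density theorem. So a.e. $t\in\Sigma$ lies in infinitely many $G_n$.

For a dyadic interval $Q$ of length $2^{-n}$, let $T_Q$ be the first time in $Q\cap G_n$ of a jump larger than $2^{-n/q}$. Call $Q$ *good* if $T_Q$ exists and $\Psi^+(T_Q)\le n^2$.

If $|Q\cap G_n|\ge n^{-2}2^{-n}$, the number of these jumps has compensator at least $n^2$. By (7) and Markov's inequality,
$$\mathbb E\big[\,|Q\cap G_n|;\ Q\text{ not good}\,\big]\le2^{-n}\Big(n^{-2}+e^{-n^2}+\frac{C_0}{(1-\gamma)n^2}\Big).$$
This is summable over $Q$ and $n$. Hence, almost surely and for all choices of the parameters, a.e. $t\in\Sigma$ lies in infinitely many good intervals. The rest of the proof is pathwise.

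**Step 2: the target set.** Let $I$ and $h$ be as in the theorem, and let $0<s<h\beta_I$. Choose the rational parameters so that
$$s/h<q<\beta_I,\qquad \bar\beta_I<p<1/h,\qquad ph<\gamma<1.$$
Choose a compact interval $I_0\subset I$ in which $\{\beta_t>q\}$ has positive measure. Take $C_0$ so large that $P$ has full measure near $I_0$. Then $P$ contains all jump times near $I_0$.

Put $r_T=a_T^{1/h}$ and $\rho_T=r_T\log^3(1/r_T)$, and define
$$A=I_0\setminus\bigcup_{r_T<\delta}(T-r_T,\,T+r_T),\qquad U_k=\bigcup_{r_T<1/k}(T-\rho_T,\,T).$$
Since $\sum r_T<\infty$, we can fix $\delta>0$ so small that $\Theta=A\cap\Sigma$ has positive measure.

At continuity times in $A$ we have $J\ge h$, and on $\bigcap_kU_k$ we have $J\le h$. So it suffices to show that $\mathcal H^s(A\cap\bigcap_kU_k)>0$.

**Step 3: a local estimate.** We claim that, for a.e. $t\in\Theta$ and every $k$, infinitely many dyadic intervals $Q\ni t$ satisfy
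$$|\Theta\cap U_k\cap Q|\ge|Q|^{1/(qh)}.\tag{9}$$

We may assume that $t$ lies in infinitely many good intervals, that $\Psi(t)<\infty$, and that $t$ is neither a jump time nor an endpoint of a removed interval. With $\kappa=\gamma/(ph)>1$, the finiteness of $\Psi(t)$ gives
$$r_{T'}\le C|t-T'|^\kappa\quad\text{for all }T'.\tag{10}$$

Let $Q\ni t$ be good, of length $2^{-n}$ with $n$ large. Write $T=T_Q$ and $\rho=\rho_T$. Then
$$2^{-n/(qh)}\le r_T\le C2^{-\kappa n},\qquad \rho\asymp n^3r_T,\qquad \Psi(T)\le2n^2.$$
By condition 4, $(T-\rho,T)\subset Q\cap U_k$. By condition 3, this interval meets $\Sigma$ in measure at least $\rho/n^2$. We estimate how much of it is removed in forming $A$.

- The interval around $T$ removes at most $r_T=o(\rho/n^2)$.
- The other jumps with $|T'-T|\le2\rho$ satisfy
$$\sum r_{T'}\le\Big(\sum a_{T'}^p\Big)^{1/(ph)}\le\big(2n^2(2\rho)^\gamma\big)^{1/(ph)}=o(\rho/n^2),$$
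because $\kappa>1$ and $\rho$ is exponentially small in $n$.
- Suppose $|T'-T|>2\rho$ and the removed interval around $T'$ meets $(T-\rho,T)$. Then $|T'-T|\le2r_{T'}$, so $r_{T'}^{ph}\le2n^2(2r_{T'})^\gamma$. For large $n$ this forces $r_{T'}\ge2^{-n}$, and hence $|t-T'|\le3r_{T'}$. By (10), $r_{T'}$ is then bounded below independently of $n$. Only finitely many removed intervals are that long, and each is at positive distance from $t$. So this case does not occur for large $n$.

Thus $|\Theta\cap(T-\rho,T)|\ge\rho/(2n^2)\ge r_T$, which proves (9).

**Step 4: conclusion.** Use the gauge $g(r)=r^s$. Since $s<1$, we have $\mathcal M(E)\ge|E|^s$. The Borel subsets of $\Theta$ of full measure are closed under countable intersections. So one of them, $K$, minimises $\mathcal M(K\cap V)$ for all $V$ simultaneously. Clearly $\mathcal M(K)>0$.

Fix $V$ and $k$, and put $E=K\cap V\cap U_k$. By (9) and $s<qh$, we have $\sup_{Q\ni t}\mathcal M(E\cap Q)/|Q|=\infty$ for a.e. $t\in K\cap V$. By Lemma 1(c), a.e. point of $K\cap V$ lies in $E^*$. Minimality and Lemma 1(a) give
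$$\mathcal M(K\cap V)=\mathcal M(K\cap V\cap E^*)\le\mathcal M(E).$$
This is (4) for the compact set $A$. Lemma 2 gives $\mathcal H^s(A\cap\bigcap_kU_k)>0$. ∎

### Proof of Corollary D

Let $\sigma(h)$ be the right side of (3). We first show that
$$\dim\{t\in I:\ J(t)=h,\ h\beta(X_t)<1\}=\sigma(h).\tag{11}$$

For the upper bound, fix $\eta>0$. By (R), each continuity time in this set has a neighbourhood $I'$ with $h\bar\beta_{I'}\le\sigma(h)+\eta$. Apply (8) to countably many such neighbourhoods.

For the lower bound, let $h>0$ and $h\beta(X_t)<1$. By right continuity and (R), both $\beta_{I'}$ and $\bar\beta_{I'}$ tend to $\beta(X_t)$ when $I'=(t,t+\delta)$ and $\delta\to0$. For small $\delta$ we also have $h\beta(X_u)<1$ on $I'$. Apply Theorem C on $I'$. The case $h=0$ holds because jump times are dense in $I$, by Lemma 4(c).

Lemma 4(c) also gives $J(t)\le1/\beta(X_t)$ on $I$. By (8), the set where this inequality is strict is a countable union of sets of dimension less than 1. So equality holds a.e.

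In case (a), Lemma 4(a),(d) give $H=J\wedge\frac12$. The assertion follows from (11), since $\beta\le2$.

In case (b) we claim that $H=J$ on $I$. Both vanish at jump times. At a continuity time with $\beta(X_t)\ge1$, the claim follows from Lemma 4(a) and $J(t)\le1/\beta(X_t)$.

Now let $\beta(X_t)<1$ and $0<h<J(t)$. By Lemma 4(b),
$$X_v=X_t+\int_t^vb_0(X_u)\,du+O(|v-t|^h).$$
Let $y$ solve $y'=b_0(y)$ with $y(t)=X_t$. Since $k\ge1$, Gronwall's lemma gives $|X_v-y(v)|=O(|v-t|^h)$. The function $y$ is $C^{k+1}$, and $h<1/\beta(X_t)\le k+1$. Its Taylor polynomial therefore shows that $H(t)\ge h$. This proves the claim.

Finally, $\{t\in I:H(t)=h\}$ differs from the set in (11) only by continuity times with $\beta(X_t)=1/h$. If such a time exists and is not a local minimum of $\beta(X_\cdot)$, then $\sigma(h)=1$, and (3) still holds. ∎

## 6. Two examples

**Example 1: a Markov process whose spectrum is not of Jaffard's form.** Let $X=(W,Y)$, where $W$ is Brownian motion started at 0. Given $W$, let $Y$ be a pure-jump martingale with independent increments and jump intensity
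$$|z|^{-1-\alpha}\,1_{|W_t|\le|z|\le1}\,dz\,dt,\qquad1<\alpha<2.$$
Then $\beta_t=0$ for a.e. $t$. Nevertheless, almost surely,
$$d^<((0,1),h)=\big(\alpha h-\tfrac12\big)^+\qquad(0<h\le\tfrac12).$$

Putting all of $W$ in the backward filtration gives $\hat\nu=\nu$. Fix $h<1/2$ and write $r=|z|^{1/h}$. Let $Z$ be the zero set of $W$ and $\ell$ its local time measure. For each $a<1/2$, the $r$-neighbourhood of $Z$ has measure $O(r^a)$, and $\ell(\Lambda)\le C|\Lambda|^a$ for all intervals $\Lambda$.

For the upper bound, note that the intervals meeting a fixed compact subset of $Z^c$ have finite $\nu_h$-mass. For $Z$ itself,
$$\int\mathcal H^s_\infty(B\cap Z)\,\nu_h(dB)\le C\int_0^1z^{-1-\alpha}r^{s+a}\,dz.$$
So $(0,1)$ is thin if $s>\alpha h-\frac12$.

For the lower bound, let $0<s<\alpha h-\frac12$, and choose $a\in(s,\frac12)$ with $s+1-a<\alpha h$. In any countable decomposition, some set $E$ has $\ell(E)>0$. For an interval $B$ of length $r$,
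$$\mathcal H^s_\infty(B\cap E)\ge C^{-1}r^{s-a}\,\ell(B\cap E).$$
For small $r$ we have $|W|\le r^h=|z|$ within distance $r$ of $Z$. By Fubini's theorem, the $\nu_h$-integral for $E$ dominates a multiple of $\int_{0+}z^{-1-\alpha}r^{s+1-a}dz=\infty$.

The same estimates hold for $\hat\nu_h$, and Theorem B gives the formula.

**Example 2: the backward compensator is needed.** Let $r_k=r_0^{12^k}$ with $r_0$ small, and let $\Pi_k$, $k\ge1$, be independent Poisson processes of rates $r_k^{-1/3}$. Generation 0 consists of time 0. Generation $k$ consists of the points of $\Pi_k$ that follow a point of generation $k-1$ by at most $r_{k-1}$. At these points $X$ jumps by $\pm r_k^{1/4}$, with independent fair signs. This defines a square-integrable martingale for which $(0,1)$ has type 2.

With positive probability, for every $k$ each cell of the grid of mesh $r_k^{1/4}$ meets $\Pi_k$. On this event each interval $[T,T+r_{k-1}]$ of generation $k-1$ contains at least a constant times $r_k^{-1/6}$ intervals of generation $k$, separated by at least $r_k^{1/4}$. The resulting Cantor set has dimension at least $1/6$ [F2, Example 4.6], and $H\le1/4$ on it. So $d^<((0,1),\frac13)\ge\frac16$ with positive probability.

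On the other hand, let $K$ be the intersection over $k$ of the closed $2r_k$-neighbourhoods of generation $k$. For $h\le1/3$, the intervals of generation $k$ that meet $K$ have $\nu_h$-mass $O(r_k^{-1/3}r_k^{-1/3}r_k^{3/4})$, which is summable. A compact set disjoint from $K$ receives $\nu_h$-mass from only finitely many generations. Hence $D(\nu_h,(0,1))=0$ for $h\le1/3$, and $\hat\nu$ cannot be dropped from (2).
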